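\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\QAut}{QAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
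\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title[Quasi-automorphisms and reddening sequences]{Quasi-automorphisms of cluster algebras with a reddening sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebra, quasi-automorphism, cluster modular group, reddening sequence, Donaldson--Thomas transformation.}
\subjclass[2020]{13F60, 16G20}

\begin{document}

\begin{abstract}
Fraser proved that the quasi-automorphisms of a cluster algebra from a marked surface have finite index in the cluster modular group, whatever the coefficients. We replace the surface by an arbitrary quiver with a reddening sequence. We show that a finite index subgroup of the cluster modular group acts on the cokernel of the exchange matrix through a free abelian group of unipotent maps. Its rank is at most $\max(d-1,0)$, where $d$ is the number of independent expanding rays of the tropical Donaldson--Thomas transformation. The kernel of this action consists of quasi-automorphisms for every choice of geometric coefficients. In particular Fraser's finite index theorem holds whenever $d\le 1$. Surfaces with a reddening sequence have $d=0$.
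\end{abstract}

\maketitle

\section*{Introduction}

The cluster modular group $\Gamma$ is the group of symmetries of a pattern of exchange matrices. Once coefficients are attached, only some of these symmetries are realized by maps of the cluster algebra. Fraser \cite{Fr} identified the relevant subgroup, the \emph{quasi-automorphism group}. His main theorem \cite[Theorem 7.5]{Fr} concerns marked surfaces, and shows that there this subgroup has finite index for every choice of coefficients. The proof uses laminations and the mapping class group. Chang and Schiffler \cite{CS} subsequently computed quasi-automorphism groups in finite and affine type.

For a general quiver the question is governed by the action of $\Gamma$ on the cokernel $G$ of the exchange matrix. This action can be large. It is infinite for the quivers of the $q$-Painlev\'e equations \cite{BGM}, and it includes the reflection representations of Kac--Moody Weyl groups \cite{IIO}. Some hypothesis is therefore needed. We assume only that the quiver has a \emph{reddening sequence}. This holds for almost all surfaces, for Grassmannians and double Bruhat cells, and for many wild quivers; see \cite{KD}. For most such quivers no description of $\Gamma$ is known.

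Our main result is Theorem \ref{main}. It says that, after passing to a subgroup of finite index, $\Gamma$ acts on $G$ through a free abelian group of unipotent maps. The rank of this group is bounded in terms of a single element of $\Gamma$, the Donaldson--Thomas transformation $\tau$. Let $d$ be the number of independent rays that $\tau$ expands. If $d\le1$ the rank is zero, and the quasi-automorphism group has finite index for all coefficients. This covers every quiver whose $\tau$ has subexponential growth, and every quiver whose $\tau$ has a single expanding ray. We expect the rank to be zero for $d\ge2$ as well, but we do not prove this; see Remark \ref{open}.

The proof imitates the reduction of a mapping class along invariant subsurfaces. The role of the intersection number is played by the generic $E$-invariant of \cite{DWZ2,DF}, which we control with a theorem of Fei \cite{Fe}. Linearizing a mutation loop by its sequence of signs is a technique of Ishibashi and Kano \cite{IK1}, who studied the dynamics of $\tau$ for acyclic quivers in \cite{IK2}. On the periodic points of $\tau$ we use an alternating sum in the style of Hochster's theta pairing \cite{Ho} and of the Euler forms in \cite{BKL}. Its positivity is an analogue of the Hodge index theorem as applied to Looijenga pairs \cite{GHK}.

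Section \ref{prelim} translates the problem into one about $G$. Section \ref{results} states the results. Section \ref{pairing} constructs the pairing. Sections \ref{periodic} and \ref{expanding} treat the periodic points and the expanding rays of $\tau$, and Section \ref{proofs} combines them.

\section{Preliminaries on coefficient rows}\label{prelim}

Throughout, $B=(b_{ij})$ is a skew-symmetric integer $n\times n$ matrix. Vectors are rows, $|x|=\sum|x_i|$, and $[a]_+=\max(a,0)$. A cluster algebra of geometric type is given by a matrix $\tilde B$, obtained from $B$ by appending \emph{coefficient rows}. Mutation at $k$ changes a coefficient row $x$ by the rule
\begin{equation}\label{rowmut}
x'_k=-x_k,\qquad x'_j=x_j+[\varepsilon b_{kj}]_+\,x_k\quad(j\ne k),
\end{equation}
where $\varepsilon=\pm1$ and $\varepsilon x_k\ge0$. We regard \eqref{rowmut} as a piecewise linear bijection of $\bbr^n$. Its two linear pieces $x\mapsto xE_\pm$ have $E_\pm\in\GL_n(\bbz)$, and $E_\pm^TBE_\pm$ is the mutated matrix.

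A \emph{path} is a finite sequence of mutations and relabelings starting at $B$. We write $\mu x$ for the image of $x$ along a path $\mu$. A \emph{loop} is a path ending at $B$. The \emph{cluster modular group} $\Gamma$ is the group of loops modulo those acting trivially on seeds. It does not depend on the coefficients \cite{CKLP}, so it acts on $\bbr^n$ through \eqref{rowmut}, preserving $\bbz^n$. Put
\[
G=\bbz^n/\bbz^nB,\qquad G_\bbr=G\otimes\bbr,\qquad K=\{k\in\bbr^n: kB=0\},
\]
and let $\deg\colon\bbr^n\to G_\bbr$ be the projection. The dot product identifies $K$ with the dual of $G_\bbr$. The vectors $xE_+$ and $xE_-$ differ by a multiple of a row of the mutated matrix. Hence $\Gamma$ acts on $G$ by group automorphisms, and $\deg$ is equivariant.

\begin{lem}\label{stab}
Let $V\subset G$ be generated by the coefficient rows of $\tilde B$. Then the quasi-automorphism group is $\QAut_0(\tilde B)=\{g\in\Gamma: gV=V\}$.
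\end{lem}

\begin{proof}
By \cite[Corollary 4.5 and Lemma 6.4]{Fr}, a loop $g$ is realized by a quasi-automorphism exactly when $\tilde B$ and its transform along $g$ have the same integer row span. These spans are the preimages of $V$ and $gV$.
\end{proof}

\begin{example}
Let $n=2$ and $b_{12}=2$, so that $G=(\bbz/2)^2$. This is the annulus with one marked point on each boundary component. Mutating at $1$ and swapping the labels sends $(1,0)$ to $(2,-1)$. This loop is therefore not a quasi-automorphism for the coefficient row $(1,0)$. The explicit formula in \cite[Theorem 7.5]{Fr} sees only $G$ modulo torsion and misses this condition. The finite index conclusion is not affected, and we keep track of torsion below.
\end{example}

\begin{example}\label{cycle}
Take an oriented $4$-cycle with $b\ge3$ arrows along each side; compare \cite{IIO}. Mutation at $1$ and $3$, followed by the relabeling $(12)(34)$, is a loop. It acts on $K=\{(u,v,u,v)\}$ by $(u,v)\mapsto(v,bv-u)$. The eigenvalues of this map are not roots of unity.
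\end{example}

A \emph{reddening sequence} is a sequence of mutations after which all $c$-vectors are negative. Followed by a suitable relabeling, it is a loop. The resulting element $\tau\in\Gamma$ is the \emph{Donaldson--Thomas transformation}. It is independent of the sequence and is central in $\Gamma$ \cite[Section 3]{GS}.

\begin{defn}
A nonzero $y\in\bbr^n$ is \emph{expanding} if $\tau y=\lambda y$ for some $\lambda>1$. We let $d(B)$ be the dimension of the span of the expanding vectors.
\end{defn}

Since $\tau$ has finitely many linear pieces, $d(B)$ can be computed from one reddening sequence. We will see in Lemma \ref{rays} that $2d(B)\le\rank B$.

\section{Quasi-automorphisms and reddening sequences}\label{results}

\begin{thm}\label{main}
Suppose that $B$ has a reddening sequence. There is a finite index subgroup $\Gamma_1\subset\Gamma$ such that
\begin{enumerate}
\item every element of $\Gamma_1$ acts unipotently on $G_\bbr$;
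\item the image of $\Gamma_1$ in $\Aut(G)$ is free abelian of rank $r\le\max(d(B)-1,0)$.
\end{enumerate}
The kernel of the resulting map $\Gamma_1\to\bbz^r$ is contained in $\QAut_0(\tilde B)$ for every choice of coefficient rows.
\end{thm}

We prove Theorem \ref{main} in Section \ref{proofs}. Example \ref{cycle} shows that the hypothesis cannot be dropped.

\begin{cor}\label{finite}
Suppose that $B$ has a reddening sequence and that one of the following holds:
\begin{enumerate}
\item $d(B)\le1$, which is the case if the orbits of $\tau$ in $\bbr^n$ grow subexponentially, or if $\rank B\le2$;
\item no finite index subgroup of $\Gamma/\langle\tau\rangle$ maps onto $\bbz$.
\end{enumerate}
Then $\QAut_0(\tilde B)$ has finite index in $\Gamma$ for every choice of coefficient rows, and the index is bounded independently of this choice.
\end{cor}

\begin{example}
The quiver of a marked surface has a reddening sequence, unless the surface is closed with one puncture \cite{Mi}. The element $\tau$ is the tagged rotation \cite{BQ,GS}. A power of it is a product of Dehn twists about the boundary, so shear coordinates grow at most linearly and $d(B)=0$. For a closed surface with one puncture, $G$ has rank one \cite[Theorem 14.3]{FST}, so $\Aut(G)$ is finite. We thus recover the finite index statement of \cite[Theorem 7.5]{Fr}, including the four surfaces excluded there. Likewise $d(B)=0$ whenever $\tau$ has finite order, as it does for Grassmannians \cite{We}.
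\end{example}

\section{An invariant pairing}\label{pairing}

From now on $B$ has a reddening sequence. Choose a nondegenerate potential $W$ over $\bbc$ on its quiver. The Jacobian algebra $J$ is finite dimensional \cite[Section 5]{KD}. So the cluster category $\mcc$ is $\Hom$-finite and $2$-Calabi--Yau, and it has a cluster-tilting object $T=T_1\oplus\dots\oplus T_n$ with endomorphism algebra $J$ \cite{Am}. We write $\Sigma$ for the shift and $M$ for the full functor $\Hom(T,-)$ to $J$-modules. We abbreviate $\dim\Hom_J$ to $\hom$.

Every object $X$ is the cone of a map $T^1\to T^0$ between sums of the $T_i$. Its \emph{index} is $\ind X=[T^0]-[T^1]\in\bbz^n$. A \emph{general} object of index $x$ is the cone of a general such map, with $T^0$ and $T^1$ having no common summand. We say \emph{very general} when countably many open conditions are imposed. We use the following facts.

\begin{itemize}
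\item[(C1)] Among objects with prescribed indices, $\dim\Ext^1(X,Y)$ is least for general $X$ and $Y$. The same holds when one of the two objects is held fixed \cite{DF,Pl}.

\item[(C2)] A path $\mu$ determines a cluster-tilting object $\mu T$, and $(\mcc,\mu T)$ is the cluster category of the mutated quiver with potential \cite{KY}. With the appropriate orientation of the quiver, a general object of index $x$ has index $\mu x$ with respect to $\mu T$ \cite{Pl}. The loop $\tau$ takes $T$ to $\Sigma^{\pm1}T$.

\item[(C3)] For objects $X,Y$ and a module $L$ we have \cite[Sections 2 and 3]{Pa}
\begin{align}
\dim\Ext^1(X,Y)&=\hom(MX,M\Sigma Y)+\hom(MY,M\Sigma X),\label{ext}\\
\ind X\cdot\dv L&=\hom(MX,L)-\hom(L,M\Sigma X).\label{AR}
\end{align}
For a triangle $X\to E\to Y\xrightarrow{\epsilon}\Sigma X$ we have, with a fixed sign,
\begin{equation}\label{triangle}
\ind X+\ind Y-\ind E=\pm(\dv\im M\epsilon)B.
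\end{equation}

\item[(C4)] For a module $L$ put $h_L(x)=\max_{L'\subset L}x\cdot\dv L'$. If $x\in\bbz^n$ and $N$ is sufficiently divisible, then $\hom(MX,L)=Nh_L(x)$ for general $X$ of index $Nx$ \cite[Theorem 3.6]{Fe}.
\end{itemize}

The results of this section and the next that we use later are unchanged if $\tau$ is replaced by $\tau^{-1}$. So we may assume that $\ind\Sigma X=\tau(\ind X)$ for general $X$.

For an object $Y$ and $x\in\bbr^n$ define
\[
e(Y,x)=h_{M\Sigma Y}(x)+h_{MY}(x)-x\cdot\dv MY.
\]
This is nonnegative, and it is a maximum of finitely many integer linear forms in $x$. By \eqref{AR} we always have $\hom(MX,L)\ge h_L(\ind X)$. So (C3) and (C4) give
\begin{equation}\label{lower}
\dim\Ext^1(Y,X)\ge e(Y,\ind X),
\end{equation}
with equality for general $X$ of index $Nx$ and $N$ sufficiently divisible. By (C2) it follows that $e(Y,\tau x)=e(\Sigma^{-1}Y,x)$.

Put $f(x)=(e(\Sigma T_i,x))_{i=1}^n$. Then every entry of $f\circ\tau^j$ is a maximum of integer linear forms, and
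\begin{equation}\label{dimf}
\dv M\Sigma^jX\ge f(\tau^j\ind X)\qquad(j\in\bbz).
\end{equation}
Let $X$ be general of sufficiently divisible index. Apply \eqref{AR} to the simple modules, and \eqref{triangle} to $X\to0\to\Sigma X$. By homogeneity and continuity we get, for all $x\in\bbr^n$,
\begin{equation}\label{fx}
-f(\tau x)\le x\le f(x),\qquad x+\tau x=\pm f(\tau x)B.
\end{equation}
In particular $\tau$ acts on $G_\bbr$ as $-1$.

For $y\in\bbz^n$ we set $e(y,x)=e(Y,x)$ with $Y$ general of index $y$. This makes sense: only finitely many functions $e(Y,\cdot)$ occur, and by (C1) a general $Y$ gives the least of them.

\begin{prop}\label{eprop}
The potential $W$ can be chosen so that the following hold.
\begin{enumerate}
\item $e(y,x)$ is subadditive in $y$.
\item $e(gy,gx)=e(y,x)$ for all $g\in\Gamma$.
\item There is a constant $C$ such that, for every path $\mu$ and every $i$,
\[
-(\mu y)_i(\mu x)_i\le e(y,x)\le C|y||x|.
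\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows by taking direct sums. By (C1) and (C2), the least value of $\dim\Ext^1$ on objects of indices $(y,x)$ for $T$ equals its least value on objects of indices $(\mu y,\mu x)$ for $\mu T$. So it suffices to prove the lower bound in (3) for the empty path. Let $S_i$ be a simple module, and suppose that $X$ and $Y$ have indices $x$ and $y$. Then
\[
\hom(MX,M\Sigma Y)\ge\hom(MX,S_i)\hom(S_i,M\Sigma Y)\ge[x_i]_+[-y_i]_+ .
\]
The same holds with $X$ and $Y$ exchanged, and \eqref{ext} gives the lower bound. The upper bound holds because $X$ and $Y$ can be built from $|x|$ and $|y|$ of the objects $T_i,\Sigma T_i$.

For (2), write $e_W$ to show the dependence on $W$. By the above, $e_W(y,x)=e_{W'}(gy,gx)$ for another nondegenerate potential $W'$ on the same quiver. It is enough to find $W$ with $e_W\le e_{W'}$ for all nondegenerate $W'$, since we can then apply this to $g$ and $g^{-1}$.

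Because $T$ is reachable from $\Sigma T$, the modules $MT_i$ belong to cluster variables. Their dimension vectors are the top degrees of $F$-polynomials \cite{DWZ2}. So $D=\dim J$ is the same for all nondegenerate potentials. Thus $J$ is determined by the terms of $W$ of length at most $D$. The quotients of the path algebra by the Jacobian relations and the paths of length $D$ form a family over the affine space of these terms. The family is flat over the open set where the dimension is $D$. The two terms of \eqref{ext} are dimensions of morphism spaces between two-term complexes of projective $J$-modules \cite{DF,Pl}. So each of the countably many least values of $\dim\Ext^1$ is upper semicontinuous on this open set. A very general $W$ is nondegenerate \cite[Section 7]{DWZ1} and minimizes all of them.
\end{proof}

We fix such a $W$. By homogeneity and continuity,
\begin{equation}\label{conflict}
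-(\mu y)_i(\mu x)_i\le C|y||x|\qquad\text{for all }x,y\in\bbr^n\text{ and all }\mu,i.
\end{equation}

\begin{defn}
Vectors $x,y\in\bbr^n$ are \emph{coherent} if $(\mu x)_i(\mu y)_i\ge0$ for all $\mu$ and $i$. A set is coherent if any two of its elements are.
\end{defn}

By \eqref{rowmut}, each path acts on a coherent set by a single linear map. The closed convex cone generated by a coherent set is again coherent. It lies in an orthant, so it is pointed.

\begin{lem}\label{unstable}
For $w\in\Gamma$, the set $\{x: w^{-j}x\to0\text{ as }j\to\infty\}$ is coherent.
\end{lem}

\begin{proof}
Apply \eqref{conflict} to $w^{-j}x$, $w^{-j}y$ and the path $\mu w^j$, and let $j\to\infty$.
\end{proof}

Let $F$ be a finite union of rational polyhedral cones, for instance the fixed set $\Fix(w)$ of some $w\in\Gamma$. For each of these cones choose generators of its monoid of lattice points. Let $\phi_F$ be the sum of the functions $e(y,\cdot)$ over all chosen generators $y$, and put
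\[
F^\perp=\{x:\phi_F(x)=0\}=\{x: e(y,x)=0\text{ for all }y\in F\cap\bbz^n\}.
\]
The two descriptions agree by Proposition \ref{eprop}(1). The first shows that $F^\perp$ is a rational polyhedral cone.

\begin{lem}\label{perp}
\begin{enumerate}
\item Every point of $F$ is coherent with every point of $F^\perp$.
\item If $g\in\Gamma$ preserves $F$, it preserves $F^\perp$. If it fixes $F$ pointwise, it preserves $\phi_F$.
\item If $F=\Fix(w)$, then $F\cap F^\perp$ is a rational polyhedral cone on which the centralizer of $w$ acts through a finite group.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from Proposition \ref{eprop} and the density of rational points in $F$. By (1), the set $F\cap F^\perp$ is coherent. So $w$ is additive on it, and it is convex. Being a finite union of rational polyhedral cones, it is a pointed rational polyhedral cone. The centralizer acts on it linearly and preserves its lattice points. Hence it permutes the primitive generators of the extreme rays.
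\end{proof}

\section{Periodic points}\label{periodic}

\begin{lem}\label{period}
There is an even integer $p>0$ such that $\mcp=\Fix(\tau^p)$ contains every periodic point of $\tau$. The set $\mcp$ is convex.
\end{lem}

\begin{proof}
Let $\mcb$ be the convex cone generated by the periodic lattice points. The entries of $f\circ\tau^j$ are subadditive, so by \eqref{fx} every point of $\mcb$ has a bounded orbit. Hence the rational points of $\mcb$ are exactly the rational periodic points. Therefore $\tau$ preserves the closure of $\mcb$. By invariance of domain it preserves the relative interior $\mcb^\circ$.

Near any point of $\mcb^\circ$ the entries of all $f\circ\tau^j$ are convex and uniformly bounded. So they are uniformly Lipschitz on a small ball $O\subset\mcb^\circ$ about that point. They are maxima of integer linear forms, and $\mcb$ spans a rational subspace. Thus they have only finitely many distinct restrictions to $O$. These restrictions are distinguished by their values at finitely many rational points. Let $q$ be an even common period of those points. Then $f\circ\tau^{j+q}=f\circ\tau^j$ on $O$ for all $j$. By the second formula in \eqref{fx}, for $x\in O$ the vector $\tau^{(j+1)q}x-\tau^{jq}x$ is independent of $j$. It vanishes because the orbit of $x$ is bounded.

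So every point of $\mcb^\circ$ is periodic. A pointwise periodic homeomorphism of a connected manifold has finite order \cite{Mo}. Hence some even power $\tau^p$ fixes the closure of $\mcb$. Finally, rational points are dense in each $\Fix(\tau^j)$, so this closure contains all periodic points and equals $\mcp$.
\end{proof}

Since $\tau$ acts on $G_\bbr$ as $-1$, the convex cone $\deg\mcp$ is a linear subspace.

\begin{prop}\label{hodge}
The group $\Gamma$ acts on $\deg\mcp$ through a finite group, and $\deg\mcp$ has a $\Gamma$-invariant complement in $G_\bbr$.
\end{prop}

\begin{proof}
For $z\in\mcp$ put
\[
k(z)=\frac1p\sum_{j=0}^{p-1}(-1)^jf(\tau^jz).
\]
By \eqref{fx} we have $k(z)\in K$. We will show that $z\cdot k(z)$ is a positive definite form on $\deg\mcp$.

\emph{Step 1: an Euler form.} Call an object $Z$ \emph{bounded} if $\dim M\Sigma^jZ$ is bounded over $j\in\bbz$. Then $\ind Z\in\mcp$, by \eqref{dimf} and \eqref{fx}. Bounded objects are closed under shifts and extensions.

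Let $z\in\mcp$ be rational and let $Y$ be an object. If $N$ is sufficiently divisible and $Z$ is very general of index $Nz$, then
\begin{equation}\label{tight}
\dim\Ext^1(Y,\Sigma^jZ)=N\,e(Y,\tau^jz)\qquad\text{for all }j\in\bbz.
\end{equation}
Indeed, by (C1) and (C2) the left side is the least value of $\dim\Ext^1(Y,-)$ on objects of index $N\tau^jz$, and there are only finitely many such indices. In particular we can choose $Z$ so that equality holds in \eqref{dimf} for all $j$. We call such an object \emph{tight}.

We claim that for every bounded $Z$ and every $X$,
\begin{equation}\label{euler}
\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}(-1)^j\dim\Hom(X,\Sigma^jZ)=\ind X\cdot k(\ind Z).
\end{equation}
The partial sums are additive on triangles in $X$ up to a bounded error, so we may take $X=T_i$. For tight $Z$ the claim is then the definition of $k$. For any bounded $Z$, apply $\Hom(T_i,\Sigma^j-)$ to a triangle $T^1\to T^0\to Z$. The connecting maps have bounded rank. So the $N$th partial sum differs by a bounded amount from
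\[
\sum_{j=0}^{N-1}(-1)^j\bigl(\dim\Hom(T_i,\Sigma^jT^0)-\dim\Hom(T_i,\Sigma^jT^1)\bigr).
\]
This is a linear function of $\ind Z$. Comparing $Z$ with a tight object whose index is a multiple of $\ind Z$ proves the claim.

\emph{Step 2: an invariant subspace.} Put $\xi(z)=(\deg z,k(z))\in G_\bbr\oplus K$. By \eqref{triangle} and \eqref{euler}, the map $Z\mapsto\xi(\ind Z)$ is additive on triangles of bounded objects. Taking direct sums shows that $\xi$ is linear on $\mcp$. Since $\xi(\tau z)=-\xi(z)$, the image $\mch=\xi(\mcp)$ is a rational linear subspace.

By \eqref{tight} and \eqref{euler}, for $x\in\bbz^n$ we have
\[
x\cdot k(z)=\frac1p\sum_{j=0}^{p-1}(-1)^je(x,\tau^{j-1}z).
\]
The right side is unchanged when an element of $\Gamma$ is applied to both $x$ and $z$. So $\xi$ is equivariant and $\mch$ is $\Gamma$-invariant.

\emph{Step 3: positivity.} Let $(m,k)$ be a nonzero rational point of $\mch$. The function $\Phi(z)=\sum_{j=0}^{p-1}|f(\tau^jz)|$ is nonnegative and piecewise linear with rational pieces. So it attains its minimum on $\xi^{-1}(m,k)$ at a rational point $z\ne0$. After rescaling $(m,k)$ we may assume that $z$ is the index of a tight object $Z$.

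Let $Z'=\Sigma^jZ$ with $j$ even, and suppose $\Ext^1(Z,Z')\ne0$. By \eqref{ext} and the fullness of $M$, there is a triangle $Z'\to E\to Z\to\Sigma Z'$ or $Z\to E\to Z'\to\Sigma Z$ whose last map is not killed by $M$. Then
\[
\dim M\Sigma^iE\le\dim M\Sigma^iZ+\dim M\Sigma^iZ'
\]
for all $i$, with strict inequality for $i=0$. By \eqref{dimf} we get $\Phi(\ind E)<2\Phi(z)$. But $\xi(\ind E)=2(m,k)$, which contradicts the choice of $z$.

Hence $\Hom(Z,\Sigma^jZ)=0$ for all odd $j$. In particular $Z$ is rigid. So is $\Sigma^pZ$, and both have index $z$ by \eqref{triangle} and \eqref{fx}. Rigid objects are determined by their indices \cite{DK}, so $\Sigma^pZ\cong Z$. Now \eqref{euler} with $X=Z$ gives $m\cdot k\ge1/p>0$.

The rational quadratic form $m\cdot k$ on $\mch$ is therefore positive definite. Consequently both projections of $\mch$ are injective. So $\Gamma$ preserves a lattice and a positive definite form on $\deg\mcp$, and acts there through a finite group. The annihilator of $k(\mcp)$ in $G_\bbr$ is invariant, meets $\deg\mcp$ in $0$, and has complementary dimension.
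\end{proof}

We put $\mcn=\mcp\cap\mcp^\perp$. By Lemma \ref{perp}(3) this is a rational polyhedral cone on which $\Gamma$ acts through a finite group.

\section{Expanding rays}\label{expanding}

\begin{lem}\label{rays}
Let $d=d(B)$. The expanding vectors form a coherent set, so $\Gamma$ acts linearly on their span. This span has a basis $y_1,\dots,y_d$ of expanding vectors, each of which is rescaled by every element of a finite index subgroup of $\Gamma$. Moreover $2d\le\rank B$.
\end{lem}

\begin{proof}
Coherence follows from Lemma \ref{unstable}. So for $\lambda>1$ the set $C_\lambda=\{y:\tau y=\lambda y\}$ is a pointed convex cone. Since $\tau$ has finitely many linear pieces, $C_\lambda$ is polyhedral, and it is nonzero for only finitely many $\lambda$. The group $\Gamma$ permutes the extreme rays of these cones. Choose the basis from among those rays.

An expanding vector has degree zero, because $\tau$ acts on $G_\bbr$ as $-1$. So it lies in the row space of $B$. That space carries the symplectic form $(uB,vB)\mapsto uBv^T$, which is preserved by each linear piece of $\tau$. The $y_i$ are eigenvectors of a single piece, with eigenvalues greater than $1$. Hence their span is isotropic.
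\end{proof}

We now linearize the action near a nonzero vector $y$. For a path $\mu$, let $L_\mu\in\GL_n(\bbz)$ be the composite of the linear pieces selected by $y$ along $\mu$, taking $\varepsilon=+1$ when there is a choice. Put
\[
V_y=\{u\in\bbr^n:(L_\mu u)_i=0\text{ for all }\mu,i\text{ such that }(\mu y)_i=0\}.
\]
This is a rational subspace containing $y$. By induction on its length, every path $\mu$ agrees with $L_\mu$ on a neighborhood of $y$ in $V_y$.

Suppose that a loop $w$ multiplies $y$ by a positive scalar. Then $L_{\mu w}=L_\mu L_w$ for every $\mu$, so $L_w$ preserves $V_y$. Its restriction to $V_y$ is the derivative of $w$ at $y$, and depends only on the class of $w$ in $\Gamma$. Thus the stabilizer of the ray of $y$ acts on the lattice $V_y\cap\bbz^n$.

\begin{lem}\label{radius}
Let $y\ne0$ and $w\in\Gamma$ satisfy $wy=\rho y$. Assume either that $\rho>1$, or that $y\in\mcn$ and $w=\tau^p$. Then the spectral radius of $L_w$ on $V_y$ is $\rho$.
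\end{lem}

\begin{proof}
Suppose not. Then there is a nonzero $u\in V_y$ such that $\rho^jL_w^{-j}u\to0$ and $\rho^{-j}L_w^ju$ is unbounded as $j\to\infty$. Rescale $u$ so that all the points $y\pm\rho^jL_w^{-j}u$, $j\ge0$, lie in the neighborhood where $w^{-1}$ is linear. Then
\[
w^{-j}(y\pm u)=\rho^{-j}\bigl(y\pm\rho^jL_w^{-j}u\bigr)\qquad(j\ge0).
\]
We claim that $y$ is coherent with $y\pm u$. If $\rho>1$, this follows from Lemma \ref{unstable}. In the other case $\phi_\mcp$ is $w$-invariant and continuous, so $\phi_\mcp(y\pm u)=\phi_\mcp(y)=0$. Then Lemma \ref{perp}(1) applies.

It follows that $w^j$ is linear on the segments from $y$ to $y\pm u$. So $w^j(y\pm u)=\rho^jy\pm L_w^ju$ for all $j\ge0$, and both vectors are coherent with $y$. This gives $|(L_w^ju)_i|\le\rho^j|y_i|$ whenever $y_i\ne0$. The remaining coordinates vanish on $V_y$. Hence $\rho^{-j}L_w^ju$ is bounded, a contradiction.
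\end{proof}

\begin{lem}\label{rational}
Let $\tau y=\lambda y$ with $y\ne0$ and $\lambda>1$. If $g\in\Gamma$ satisfies $gy=\lambda^\ell y$, then $\ell$ is rational.
\end{lem}

\begin{proof}
Consider the elements $w=g^a\tau^b$ with $0<a\ell+b<1$. By Lemma \ref{radius}, each $L_w$ is an automorphism of the lattice $V_y\cap\bbz^n$ with spectral radius $\lambda^{a\ell+b}<\lambda$. Only finitely many characteristic polynomials are possible for such automorphisms. So $a\ell+b$ takes only finitely many values in $(0,1)$.
\end{proof}

The next lemma rules out growth that is slower than exponential.

\begin{lem}\label{bounded}
Let $\mcz\subset\mcn^\perp$ be a rational polyhedral cone with $\tau\mcz=\mcz$. If $\mcz$ contains no expanding vector, then $\mcz\subset\mcp$.
\end{lem}

\begin{proof}
Otherwise some lattice point $x\in\mcz$ is not periodic, so its forward orbit is unbounded. Choose times $j_s\to\infty$ at which $|\tau^jx|$ reaches a new maximum, and put $x_s=\tau^{j_s}x$. We may assume that $x_s/|x_s|$ converges to some $y\in\mcz$. The vector $y$ has three properties.
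\begin{itemize}
\item $|\tau^{-j}y|\le1$ for all $j\ge0$, by the choice of the $j_s$.
\item Its orbit is coherent. Indeed, \eqref{conflict} gives $-(\mu\tau^ax_s)_i(\mu\tau^bx_s)_i\le C|\tau^ax||\tau^bx|$, and we divide by $|x_s|^2$.
\item $y\in\mcp^\perp$. Indeed, $\phi_\mcp$ is $\tau^p$-invariant, so $\phi_\mcp(x_s)$ is bounded.
\end{itemize}

We first show that $y\in\mcn$. Let $D\subset\mcz\cap\mcp^\perp$ be the closed convex cone generated by the orbit of $y$. It is coherent, so $\tau$ acts on its span by a linear map $L$. The negative powers of $L$ are bounded. By the Perron--Frobenius theorem for cones, $D$ contains an eigenvector for the spectral radius of $L$. That radius is at most $1$, as $\mcz$ has no expanding vector. Hence $L$ is semisimple with all eigenvalues of modulus $1$.

Let $y_0$ be the average of the orbit of $y$ under the compact group generated by $L$. It is fixed by $\tau$, so $y_0\in\mcn$. It lies in the relative interior of $D$, because a linear form that is nonnegative on $D$ and zero at $y_0$ vanishes on the orbit. In particular a coordinate $(\mu\,\cdot)_i$ that vanishes at $y_0$ vanishes on $D$. So $D\subset V_{y_0}$, and $L$ is the restriction of $L_\tau$. By Lemma \ref{radius}, the lattice automorphism $L_\tau^p$ of $V_{y_0}$ has spectral radius $1$. By Kronecker's theorem its eigenvalues are roots of unity. Thus $L$ has finite order, $y$ is periodic, and $y\in\mcn$.

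Write $x_s/|x_s|=y+\delta_s$ with $\delta_s\to0$. Since $\mcz$ is polyhedral, $y+2\delta_s\in\mcz$ for large $s$. So
\[
x_s'=x_s-\tfrac12|x_s|\,y\in\mcz\subset\mcn^\perp .
\]
By Lemma \ref{perp}(1), $x_s'$ is coherent with $y$. Therefore
\[
x=\tau^{-j_s}x_s'+\tfrac12|x_s|\,\tau^{-j_s}y,
\]
and the two summands lie in a common orthant. This gives $|x|\ge\frac12|x_s|\,|\tau^{-j_s}y|$. The right side tends to infinity, because $y$ is periodic and nonzero. This is a contradiction.
\end{proof}

\section{Proofs for Section \ref{results}}\label{proofs}

Let $y_1,\dots,y_d$ be as in Lemma \ref{rays}, with $\tau y_i=\lambda_iy_i$. Let $\Gamma_0\subset\Gamma$ be a finite index subgroup that fixes $\mcn$ pointwise and rescales each $y_i$. For $g\in\Gamma_0$ write $gy_i=\lambda_i^{\ell_i(g)}y_i$. By Lemma \ref{rational} this defines a homomorphism
\[
\ell=(\ell_1,\dots,\ell_d)\colon\Gamma_0\to\bbq^d .
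\]

\begin{prop}\label{key}
For $g\in\Gamma_0$, all eigenvalues of $g$ on $G_\bbr$ are roots of unity. If $d=0$, or if $\ell_1(g)=\dots=\ell_d(g)$, then $g$ has finite order on $G_\bbr$.
\end{prop}

\begin{proof}
Choose $a>0$ such that every $a\ell_i(g)$ is a multiple of $p$. Let $w_1,\dots,w_s$ be the distinct elements among the $g^a\tau^{-a\ell_i(g)}$. If $d=0$, put $s=1$ and $w_1=g^a$. Thus $s=1$ under the hypothesis of the second assertion. Each $w_j$ fixes $\mcn$ pointwise and acts on $G_\bbr$ as $g^a$. Each $y_i$ is fixed by some $w_j$. Define
\[
F_j=\Fix(w_j),\qquad\mcz_0=\bbr^n,\qquad\mcz_j=\mcz_{j-1}\cap F_j^\perp .
\]
The $\mcz_j$ are rational polyhedral cones, invariant under $g$ and $\tau$.

We claim that $\mcz_s\subset\mcp$. Since $\mcn\subset F_1$, we have $\mcz_s\subset\mcn^\perp$. Suppose that $\mcz_s\cap C_\lambda\ne0$ for some $\lambda>1$. The map $g$ is linear on this closed pointed cone, so it has an eigenvector $y$ there. The pair of eigenvalues of $(g,\tau)$ on $y$ is the same as on one of the basis vectors $y_i$. So $y$ is fixed by some $w_j$, and $y\in F_j\cap F_j^\perp$. By Lemma \ref{perp}(3), $\tau$ has finite order on this set. This contradicts $\lambda>1$. The claim now follows from Lemma \ref{bounded}.

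Put $U_j=\deg\mcz_j$. These are rational subspaces, because $\tau$ acts on $G_\bbr$ as $-1$. They form a $g$-invariant filtration
\[
G_\bbr=U_0\supset U_1\supset\dots\supset U_s,\qquad U_s\subset\deg\mcp .
\]
For $m\in U_{j-1}$ let
\[
\nu_j(m)=\min\{\phi_{F_j}(x):x\in\mcz_{j-1},\ \deg x=m\}.
\]
This is a linear program, so the minimum is attained. Hence the sublinear function $\nu_j$ vanishes exactly on $U_j$. It descends to $U_{j-1}/U_j$, where its sublevel sets are compact. By Lemma \ref{perp}(2) it is invariant under $w_j$. So $g^a$ has bounded orbits on $U_{j-1}/U_j$. As it preserves a lattice, it has finite order there. By Proposition \ref{hodge}, $g$ also has finite order on $U_s$. This proves the first assertion.

If $s=1$, then $g$ has finite order on $G_\bbr/\deg\mcp$, which is a quotient of $U_0/U_1$. By Proposition \ref{hodge} it has finite order on $\deg\mcp$, and this subspace has an invariant complement. So $g$ has finite order on $G_\bbr$.
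\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be the order of the torsion subgroup of $G$. Let $\Gamma_1\subset\Gamma_0$ consist of the elements acting trivially on $G/3cG$. An integer matrix that is congruent to the identity modulo $3$, and whose eigenvalues are roots of unity, is unipotent. So Proposition \ref{key} gives (1).

The group $G$ embeds in $G_\bbr\times G/cG$. Hence the image of $\Gamma_1$ in $\Aut(G)$ acts faithfully on $G_\bbr$. A unipotent map of finite order is the identity. So Proposition \ref{key} shows that this image is trivial if $d=0$. If $d\ge1$, it shows that the action of $\Gamma_1$ on $G$ factors through
\[
\Gamma_1\xrightarrow{\ \ell\ }\bbq^d\longrightarrow\bbq^d/\bbq(1,\dots,1).
\]
The image of $\Gamma_1$ in $\Aut(G)$ is then abelian of rank at most $d-1$. An abelian group of unipotent integer matrices is finitely generated and torsion-free. This proves (2). The final assertion follows from Lemma \ref{stab}.
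\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
It suffices to show that $r=0$. In case (1) this follows from Theorem \ref{main} and Lemma \ref{rays}. In case (2), a power of $\tau$ lying in $\Gamma_1$ acts on $G_\bbr$ as $\pm1$ and is unipotent, so it acts trivially. Thus $\bbz^r$ is a quotient of a finite index subgroup of $\Gamma/\langle\tau\rangle$.
\end{proof}

\begin{rmk}\label{open}
We know of no quiver with a reddening sequence for which $r>0$, and we conjecture that there is none. The missing step can be stated precisely. In the proof of Proposition \ref{key} the $w_j$ may be taken in any order. So for $g\in\Gamma_1$ the image of $g-1$ lies in $\bigcap_j\deg F_j^\perp$. By Proposition \ref{hodge}, the conjecture would follow from the equality
\[
\bigcap_j\deg F_j^\perp=\deg\bigcap_jF_j^\perp .
\]
This is a Mayer--Vietoris statement for the cones $F_j$. It is trivial when there is only one cone, and we have not proved it in general.
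\end{rmk}

\begin{thebibliography}{99}
\bibitem{Am} C.~Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{BKL} M.~Barot, D.~Kussin, H.~Lenzing, The Grothendieck group of a cluster category, \emph{J. Pure Appl. Algebra} 212 (2008).
\bibitem{BGM} M.~Bershtein, P.~Gavrylenko, A.~Marshakov, Cluster integrable systems, $q$-Painlev\'e equations and their quantization, \emph{J. High Energy Phys.} (2018).
\bibitem{BQ} T.~Br\"ustle, Y.~Qiu, Tagged mapping class groups: Auslander--Reiten translation, \emph{Math. Z.} 279 (2015).
\bibitem{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso, P.-G.~Plamondon, Linear independence of cluster monomials for skew-symmetric cluster algebras, \emph{Compos. Math.} 149 (2013).
\bibitem{CS} W.~Chang, R.~Schiffler, Cluster automorphisms and quasi-automorphisms, arXiv:1808.02108.
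\bibitem{DK} R.~Dehy, B.~Keller, On the combinatorics of rigid objects in 2-Calabi--Yau categories, \emph{Int. Math. Res. Not.} (2008).
\bibitem{DF} H.~Derksen, J.~Fei, General presentations of algebras, \emph{Adv. Math.} 278 (2015).
\bibitem{DWZ1} H.~Derksen, J.~Weyman, A.~Zelevinsky, Quivers with potentials and their representations I, \emph{Selecta Math.} 14 (2008).
\bibitem{DWZ2} H.~Derksen, J.~Weyman, A.~Zelevinsky, Quivers with potentials and their representations II, \emph{J. Amer. Math. Soc.} 23 (2010).
\bibitem{Fe} J.~Fei, Tropical $F$-polynomials and general presentations, \emph{J. Lond. Math. Soc.} 107 (2023).
\bibitem{FST} S.~Fomin, M.~Shapiro, D.~Thurston, Cluster algebras and triangulated surfaces I, \emph{Acta Math.} 201 (2008).
\bibitem{Fr} C.~Fraser, Quasi-homomorphisms of cluster algebras, \emph{Adv. in Appl. Math.} 81 (2016); arXiv:1509.05385.
\bibitem{GS} A.~Goncharov, L.~Shen, Donaldson--Thomas transformations of moduli spaces of $G$-local systems, \emph{Adv. Math.} 327 (2018).
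\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, Moduli of surfaces with an anti-canonical cycle, \emph{Compos. Math.} 151 (2015).
\bibitem{Ho} M.~Hochster, The dimension of an intersection in an ambient hypersurface, in \emph{Algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981.
\bibitem{IIO} R.~Inoue, T.~Ishibashi, H.~Oya, Cluster realizations of Weyl groups and higher Teichm\"uller theory, \emph{Selecta Math.} 27 (2021).
\bibitem{IK1} T.~Ishibashi, S.~Kano, Algebraic entropy of sign-stable mutation loops, \emph{Geom. Dedicata} 214 (2021).
\bibitem{IK2} T.~Ishibashi, S.~Kano, Entropy of cluster DT transformations and the finite-tame-wild trichotomy of acyclic quivers, arXiv:2403.01396.
\bibitem{KD} B.~Keller, A survey on maximal green sequences, with an appendix by L.~Demonet, arXiv:1904.09247.
\bibitem{KY} B.~Keller, D.~Yang, Derived equivalences from mutations of quivers with potential, \emph{Adv. Math.} 226 (2011).
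\bibitem{Mi} M.~Mills, Maximal green sequences for quivers of finite mutation type, \emph{Adv. Math.} 319 (2017).
\bibitem{Mo} D.~Montgomery, Pointwise periodic homeomorphisms, \emph{Amer. J. Math.} 59 (1937).
\bibitem{Pa} Y.~Palu, Cluster characters for 2-Calabi--Yau triangulated categories, \emph{Ann. Inst. Fourier} 58 (2008).
\bibitem{Pl} P.-G.~Plamondon, Generic bases for cluster algebras from the cluster category, \emph{Int. Math. Res. Not.} (2013).
\bibitem{We} D.~Weng, Donaldson--Thomas transformation of Grassmannian, \emph{Adv. Math.} 383 (2021).
\end{thebibliography}

\end{document}
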